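# All Closed-Form Solitary Waves and Kinks of the General Degasperis–Procesi Equation

Claude

*Autonomous unpublished manuscript*

For all real values of the parameters, we determine every analytic solitary wave and kink of the general Degasperis–Procesi (gDP) equation that can be written in closed form. Closed form allows algebraic operations, integrals, exponentials, elliptic functions and solutions of linear differential equations, nested in any way. When the nonlinear coefficients are positive, no periodic wave has a closed form. In that range a solitary wave has an elementary inverse only at the Camassa–Holm and Degasperis–Procesi ratios of the coefficients. All meromorphic travelling waves are also listed.

## 1. Introduction

Exact travelling waves are basic test cases for nonlinear wave theory in fluids and plasmas. They are usually found by substituting a trial function, which cannot show whether other exact waves remain.

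The gDP equation [1] is

$$\partial_t(\varphi-\alpha^2\varepsilon^2\varphi_{xx})+\partial_x\big(C_0\varphi+C_1\varphi^2-C_2\varepsilon^2\varphi_x^2+\varepsilon^2(\gamma-C_3\varphi)\varphi_{xx}\big)=0. \tag{1}$$

The parameters are real, $\varepsilon\ne0$, and $C_1,C_2,C_3$ are not all zero. The Camassa–Holm (CH) equation has $C_3=2C_2$, and the Degasperis–Procesi (DP) equation has $C_3=C_2$.

In 2003, Holm and Staley studied the stationary pulses of the $b$-family now called leftons [2]. In 2004–2005, Vakhnenko and Parkes gave parametric formulas for DP and CH waves [3], and Lenells classified the weak travelling waves of both equations [4]. In 2018, Noyola Rodriguez and Omel'yanov gave existence conditions for solitons of Eq. (1) [5]. In 2022, Barnes and Hone treated the waves of the $b$-family parametrically, with elliptic formulas for CH and DP [6]. In 2023, Yang, Wu, Yu and Guo applied three families of meromorphic trial functions to Eq. (1) [7].

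Here we prove completeness. Theorem 1 lists all closed-form solitary waves and kinks, Theorem 2 treats periodic waves and implicit formulas, and Theorem 3 lists the meromorphic solutions. Several profiles in the lists are familiar; the new result is that there are no others. The main difficulty is that a rational ratio $C_2/C_3$ leads to hyperelliptic integrals of unbounded genus, which might be elementary at special amplitudes. We exclude this by finding a period with nonzero real part.

Put $\xi=(x-Vt)/\varepsilon$ and $\Gamma=\gamma+\alpha^2V$. One integration gives

$$(\Gamma-C_3\varphi)\varphi''-C_2\varphi'^2+C_1\varphi^2+(C_0-V)\varphi+D=0. \tag{2}$$

A *wave* is a nonconstant real-analytic solution on $\mathbb R$. It is *localized* if it is bounded and not periodic.

If $C_3\neq0$, write $\varphi=\Gamma/C_3+\Lambda w$ with any $\Lambda\ne0$. Then

$$2ww''-pw'^2=N(w)=a_2w^2+a_1w+a_0, \tag{3}$$

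$$p=-\frac{2C_2}{C_3},\qquad a_2=\frac{2C_1}{C_3},\qquad a_1=\frac{2(a_2\Gamma+C_0-V)}{C_3\Lambda}, \tag{4}$$

and $a_0$ is arbitrary because $D$ is. Setting $w'^2=F(w)$ gives $wF'-pF=N$, so

$$w'^2=F=Q(w)+hw^p,\qquad Q=Aw^2+Bw+E. \tag{5}$$

Here $h$ is a constant, $A=a_2/(2-p)=C_1/(C_2+C_3)$, $B=a_1/(1-p)$ and $E=-a_0/p$. If $p\in\{0,1,2\}$, the undefined term is replaced by $a_pw^p\log w$.

If $C_3=0$, put $w=\varphi$. When $\Gamma C_2\neq0$, we have $2w''-\mu w'^2=N(w)$ with $\mu=2C_2/\Gamma$ and $\deg N\le2$, so

$$w'^2=F=Q(w)+he^{\mu w},\qquad Q'-\mu Q=N,\quad \deg Q\le 2. \tag{6}$$

When $C_2=0$, $F$ is a cubic. When $\Gamma=0$, it has degree at most two.

Call $F$ *quadratic* if it is a polynomial of degree at most two. Then $w''$ is affine in $w$, and there is no localized wave. If $F$ in Eq. (5) is transcendental, then $w$ has no zeros or poles, since $w^p$ or $\log w$ would branch there.

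In the remaining case of Eq. (5), $h\neq0$ and $p=m/n\notin\{0,1,2\}$, in lowest terms with $n\ge1$. Both $w$ and $w^p$ are rational in $w,w'$, hence so is $s=w^{1/n}$. Thus

$$w=s^n,\qquad F=Q(s^n)+hs^m. \tag{7}$$

## 2. Analytical methods

Three methods are used. The first turns closed form into a condition on periods, and the other two test that condition.

### 2.1. Differential-algebraic method

A function has *closed form* if it lies in a finite tower of differential fields over $\mathbb C$ whose steps are strongly normal in Kolchin's sense. This class contains $\xi$. It is closed under arithmetic, solving algebraic or linear differential equations, integration, exponentiation, and substitution into elliptic or abelian functions. We say that $w$ has an *elementary inverse* if a local inverse $\xi(w)$ is elementary in Liouville's sense.

Let $w$ be a nonconstant solution and $L=\mathbb C(w,w')$. If $F$ is algebraic, then $L$ is the function field of a compact Riemann surface $X$, which carries the differential $\omega=dw/y$ with $y=w'$. We use three known results.

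- **(A)** If $F$ is algebraic and $w$ has closed form, then $\omega=df$ or $\omega=c\,df/f$ with $f\in L$ and $c\in\mathbb C$, or else $\omega$ is holomorphic. See [8, Theorem 1.1], which extends [9].
- **(B)** If $w,w'$ are algebraically independent and $w$ has closed form, then some nonconstant $f\in L$ satisfies $f'=1$ or $f'=cf$ with $c\in\mathbb C\setminus\{0\}$. See [10, Theorems 1.2(b) and 1.3], and also [11].
- **(C)** If $w$ has an elementary inverse, then Liouville's theorem [12] gives $u,v_j\in L$ and constants $c_j$ with

$$u'+\sum c_jv_j'/v_j=1. \tag{8}$$

**Lemma 1.** *Suppose that $F$ is transcendental and that $N\not\equiv0$ has a root, nonzero if $C_3\ne0$. Then $w$ has neither closed form nor an elementary inverse.*

*Proof.* Otherwise Eq. (8) holds by (B) or (C). Since $w,y$ are algebraically independent, it is an identity for the vector field of the equation in the $(w,y)$-plane. We may take the $v_j$ to be nonproportional irreducible polynomials, with $c_j\neq0$.

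Let $e$ be any root as in the statement. The field vanishes at $(e,0)$. By Eq. (8), this point therefore lies on an irreducible polar curve of $u$ or on some curve $v_j=0$. That curve is invariant, since otherwise the left side of Eq. (8) would have a pole along it. It thus carries a nonconstant solution whose function $F$ is algebraic. Hence no logarithm occurs, the curve lies in $y^2=Q(w)$, and $Q(e)=0$.

Now $N=wQ'-pQ$ contains the same monomials as $Q$, so the two have equally many nonzero roots, counted with multiplicity. But a common nonzero root has lower multiplicity in $N$ than in $Q$. So not every nonzero root of $N$ is a root of $Q$, a contradiction. For $N=Q'-\mu Q$, count all roots in the same way. ∎

**Lemma 2.** *Let $F$ be algebraic.*

*(i) If $w$ has closed form and $\omega$ has a simple pole with real residue, then $\omega=c\,df/f$ with $c$ real.*

*(ii) If $w$ has an elementary inverse and all poles of $\omega$ are simple with real residues, then $\omega=\sum c_j\,dv_j/v_j$ with all $c_j$ real.*

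*In both cases $\operatorname{Re}\omega=dU$ for a single-valued function $U$ off the poles.*

*Proof.* Part (i) follows from (A). In (ii), the function $u$ of Eq. (8) is constant, since $\omega$ has no multiple pole. The residues are real, so $\sum\operatorname{Im}(c_j)\log|v_j|$ is harmonic on all of $X$, hence constant. Thus $c_j$ can be replaced by $\operatorname{Re}c_j$. Take $U=c\log|f|$ or $U=\sum c_j\log|v_j|$. ∎

The condition $\operatorname{Re}\omega=dU$ is classical and is often called the Boutroux condition.

### 2.2. Moving-root method

Let $F$ be real, of the form (7), with a multiple root at $s=1$. Then

$$F=h(w-1)^2\,(g-g_0),\qquad g_0=-A/h, \tag{9}$$

$$g=\frac{w^p-1-p(w-1)}{(w-1)^2}=p(p-1)\int_0^1(1-\tau)\big(1+\tau(w-1)\big)^{p-2}d\tau. \tag{10}$$

Put $g_1=g(1)=p(p-1)/2$ and $\kappa^2=F''(1)/2$. Then

$$\kappa^2=A+hg_1,\qquad B=-2A-ph,\qquad E=A+(p-1)h. \tag{11}$$

For $w>0$, the functions $g,g',g''$ have the signs of $p(p-1)$, $p(p-1)(p-2)$ and $p(p-1)(p-2)(p-3)$. For integers $p\ge3$, the integral formula holds on all of $\mathbb R$. If $p$ is odd, then $g'>0$ there. If $p$ is even, then $g''>0$ and the minimum is $g(-1)=p/2$.

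A *regular pulse* is a wave of this equation with the following properties:

- $\kappa>0$ and $w(\pm\infty)=1$;
- its extreme value $w_0$ is a simple root of $F$;
- either $w>0$ everywhere, or $p\ge3$ is an integer.

For a regular pulse $g_0=g(w_0)$, and we have the following signs.

**(P1)** If $p<2$ and $A>0$, then $|g|$ decreases and $F=A(w-1)^2(1-g/g_0)$. So $w_0<1$, $F<0$ on $0<w<w_0$, and $h$ has the sign of $-p(p-1)$. If also $p>0$, then $E=F(0)<0$.

**(P2)** If $h<0$ and $p\notin[0,2]$, then $A>|h|g_1>|h|p^2/4$. So $Q=A(w-1)^2+|h|p(w-1)+|h|$ is positive on $\mathbb R$. In particular $A,E>0$.

**(P3)** If $h>0$ and $p>2$, then $w_0<1$, and $E<0$ exactly when $w_0>0$.

For the rest of Section 2, take a regular pulse with $\operatorname{Re}\omega=dU$. The involution $y\mapsto-y$ reverses $\omega$, so we may normalize $U$ to be odd under it. Then $U=0$ at the branch points of $X$ over the $s$-sphere. The differential $\omega=ns^{n-1}ds/y$ is holomorphic over $s=0$ if $p<0$, and over $s=\infty$ if $p>2$.

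We also use the following fact: if $w$ and $F(s)$ are real, then $s^n$ and $s^m$ are real, and so $s$ is real. In this subsection assume

$$A>0,\quad\text{or}\quad p>2\text{ and }n\text{ is odd}. \tag{12}$$

**Lemma 3.** *The only multiple root of $F$ is $s=1$. The function $U$ vanishes over every other root, and over every real $s$ with $F(s)<0$.*

*Proof.* A multiple root satisfies $N(w)=0$, and the roots of $N$ are real because $N(1)=0$. For integers $p\geq3$, another multiple root would be a real critical point of $g$ at the level $g_0$. This is impossible, since that level contains the simple root $w_0$.

For the other $p$, the point $s=0$ is not a root, because $w_0>0$ and $g$ is monotone. Rolle's theorem for $w^{-p}F$ puts the second root $e$ of $N$ between $w_0$ and $1$, where $Q+hw^p>0$. Another multiple root therefore needs $s<0$, $n$ even, $w\in\{1,e\}$ and $Q(w)=hw^p$. This forces $w=e$ and $h>0$. Then $Q(e)>0$, while $Q(w_0)$ and $Q(1)$ are negative. So $A<0$, contrary to (12).

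Simple roots are branch points, so $U=0$ there. Each interval on which $F<0$ has a simple root as an endpoint; for $p<0$ this uses $A>0$. On such an interval $\omega$ is imaginary. ∎

We now build paths on which $U$ is strictly monotone. For a real function $\eta(\chi)$ put $c=d\eta/d\chi$ and

$$G_\chi=F+(\chi w-\eta)^2,$$

$$N_\chi=w\,\partial_wG_\chi-pG_\chi=N+(\chi w-\eta)\big((2-p)\chi w+p\eta\big).$$

Follow a nonreal root $s(\chi)$ of $G_\chi$; its $w$ is nonreal too. Lift it to $X$ by $y=i(\chi w-\eta)$. Differentiating $G_\chi=0$ gives

$$\omega=\frac{2i\,d\chi}{M},\qquad \frac{dU}{d\chi}=\frac{2\operatorname{Im}M}{|M|^2},\qquad M=\frac{N_\chi(w)}{w(w-c)}. \tag{13}$$

For $c\neq0$, partial fractions give

$$M=(2-p)(A+\chi^2)+\frac{p(E+\eta^2)}{cw}+\frac{N_\chi(c)}{c(w-c)}. \tag{14}$$

When $\eta=\chi$, we have $c=1$ and the last term vanishes. We use three choices of $\eta$, with $k=\sqrt{-E}$ when $E<0$.

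**(S1)** *For $p\notin[0,2]$ and $E\ge0$.* Take $\eta=\chi$ on $[0,\chi_1]$, and then $\eta=\chi_1(\chi/\chi_1)^\nu$ with $\nu=(p-1)/(p-2)>0$. On the second part,

$$N_\chi(c)=N(c)+\frac{\eta^2}{p-2}.$$

Since $\eta\ge\chi_1$ and $0<c\le\nu\eta/\chi_1$, we have $N(c)=O(\eta^2/\chi_1^2)$ uniformly. Fix $\chi_1$ so large that $N_\chi(c)$ has the sign of $p$. All nonzero residues in Eq. (14) then have the sign of $p$.

**(S2)** *For $0<p<1$.* Take $\eta=\min(\chi,k)$ on $[0,\infty)$. For $\chi<k$, the residue $p(E+\chi^2)$ is negative. For $\chi>k$,

$$M=(2-p)(A+\chi^2)+\frac{(1-p)(B-2k\chi)}{w}.$$

This residue is also negative, because $B<0$ by (P1) and Eq. (11).

**(S3)** *For $p>1$ and $E<0$.* Take $\eta=\chi$ on $[0,k]$ only. The residue is negative for $\chi<k$.

**Lemma 4.** *In (S1)–(S3), a nonreal root of $G_\chi$ can be followed in either direction until it becomes real or the parameter interval ends. Along the path $U$ is strictly monotone. If the path ends at $\chi=0$, or at a real point for finite $\chi$, then $U\to0$. If $\chi\to\infty$, then $s\to0$ for $p<2$ and $s\to\infty$ for $p>2$.*

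*Proof.* For nonreal $w$, the residue signs show that $\operatorname{Im}M/\operatorname{Im}w$ is nonzero and of one sign. The only exception is a value of $\chi$ with $E+\chi^2=0$, and there $M=(2-p)(A-E)\neq0$. So nonreal roots are simple and can be continued, and $U$ is strictly monotone by Eq. (13).

For finite $\chi$ the leading coefficient of $G_\chi$ is nonzero, so the root stays finite. For $p<0$ it also stays away from $0$. A real limit point has $F\le0$.

The limit is not $s=1$. Indeed, while $\eta=\chi$ the root satisfies $A+hg+\chi^2=0$, whose left side equals $\kappa^2+\chi^2$ at $s=1$. Afterwards $G_\chi(1)=(\chi-\eta)^2>0$. Lemma 3 now gives $U\to0$.

The last claim follows from $(w-\eta/\chi)^2=-F/\chi^2$. For $p<2$, we have $\eta/\chi\to0$, and $F=O(w^2)$ away from $s=0$. For $p>2$, we have $\eta/\chi\to\infty$, and $F$ is a polynomial in $s$. ∎

### 2.3. Principal-value method

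Let $p>2$ and $h>0$, so that $g'>0$ on $[w_0,\infty)$. Put $\Delta(w)=(g(w)-g_1)/(w-1)$, which is positive there.

Integrate $dU$ from $w_0$ to $\infty$ on the branch $y=(w-1)\sqrt{h(g-g_0)}$. Near $w=1$, the function $U$ is $\kappa^{-1}\log|w-1|$ plus a continuous function, so the integral is a principal value. We have

$$\frac{dw}{w-1}=\frac{dg}{g-g_1}-d\log\Delta,\qquad \mathrm{p.v.}\!\int_{g_0}^\infty\frac{dg}{(g-g_1)\sqrt{g-g_0}}=0.$$

Therefore

$$\sqrt h\,|U(\infty)|=\left|\int_{w_0}^\infty\frac{d\log\Delta}{\sqrt{g-g_0}}\right|. \tag{15}$$

Since $U$ is odd, the left side does not depend on the sheet.

## 3. Application

### 3.1. The possible exponents

**Proposition.** *Suppose that a regular pulse has $\operatorname{Re}\omega=dU$, and that $A>0$ if $p<2$. Then*

$$p\in\{-2,\,-1,\,\tfrac12,\,\tfrac32,\,3,\,4\}.$$

*Proof.* We use a consequence of Descartes' rule, which we call the gap rule: a real polynomial with only real roots cannot have two consecutive zero coefficients between nonzero ones.

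*Step 1: $p<0$; or $p>2$ and $h<0$; or $p\geq3$ is an odd integer and $E\ge0$.*

By (P1) and (P2), condition (12) holds and (S1) is available. Let $O$ be the point $s=0$ if $p<0$, and $s=\infty$ if $p>2$. Then $U=0$ over $O$, because $O$ is a branch point or an endpoint of an interval where $F<0$.

By Lemma 4, a nonreal root of $F=G_0$ would start a path on which $U$ is strictly monotone and vanishes at both ends. So all roots of $F$ are real.

Apply the gap rule to $F$, or to $s^{-m}F$ if $p<0$. It gives $n\le2$, and for $n=1$ it gives $p\in\{-2,-1,3,4\}$. If $n=2$, then $m$ is odd and $h<0$, so $F>0$ for $s<0$ by (P2). There are then only three real roots with multiplicity, while the degree is at least five. This is a contradiction.

*Step 2: $0<p<1$.*

Here $F(0)<0$, so $U=0$ over $s=0$. The same argument with (S2) shows that all roots are real. The gap between $s^n$ and $s^{2n}$ gives $n\le2$, so $p=1/2$.

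*Step 3: $n\ge3$, with either $1<p<2$, or $p>2$, $h>0$ and $n$ odd.*

By (P1) and (P3), $E<0$. Take (S3). The roots of $G_\chi$ near $s=0$ solve $h\,(g-(p-1))=k^2-\chi^2$, and

$$g=p-1+(p-2)s^n+O(s^{n+1}).$$

Since $n\ge3$, a nonreal root leaves $s=0$ as $\chi$ decreases from $k$. By Lemmas 3 and 4, $U$ is strictly monotone on its path and vanishes at both ends. So this case is impossible. In particular, $1<p<2$ forces $p=3/2$.

*Step 4: $p>2$, $h>0$, $m$ odd and $E<0$.*

Now $w_0>0$, and $s=\infty$ is a branch point, so $U(\infty)=0$. If $p\neq3$, then $g''$ has a strict sign on $w>0$. So $\Delta$ is strictly monotone, contradicting Eq. (15). Hence $p=3$.

*Step 5: $p\ge4$ is an even integer and $h>0$.*

For $\lambda\ge g_0>p/2$, the polynomial $g-\lambda$ has two real roots $w_-<-1<w_+$ and $p-4$ nonreal roots $w_j$. We claim that each $|w_j-1|$ increases strictly with $\lambda$.

Differentiating Eq. (10) gives, at any nonzero root,

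$$(w-1)g'(w)=(p-2)\lambda\Big(1-\frac ew\Big),\qquad e=\frac{p(\lambda+1-p)}{(p-2)\lambda}. \tag{16}$$

Let $R=\max(1,w_+)$ and $r=\min(1,w_+)$. The quantity $e$ increases with $\lambda$; it equals $-1$ at $\lambda=p/2$ and $1$ at $\lambda=g_1$. For $\lambda>g_1$, Eq. (16) at $w_+$ gives $e<w_+$. Thus $|e|\le R$ in all cases.

Polynomial division gives

$$\frac{g(w)-\lambda}{w-w_+}=\sum_{l=0}^{p-3}b_lw^{p-3-l},\qquad \sum_{l\ge0}b_lz^l=\frac1{(1-z)^2(1-w_+z)}.$$

Here $b_0=1$ and $b_l-Rb_{l-1}=1+r+\dots+r^l>0$. The Eneström–Kakeya theorem yields $|w_j|\ge\min_l b_l/b_{l-1}>R$. By Eq. (16), each $w_j$ is therefore simple and

$$\frac{d}{d\lambda}\log|w_j-1|=\operatorname{Re}\frac1{(w_j-1)g'(w_j)}>0.$$

This proves the claim.

Integrating $dU$ from $w_-(g_0)$ to $-\infty$ gives

$$\sqrt h\,|U(\infty)|=\int_{g_0}^\infty\frac{d\log(1-w_-)}{\sqrt{\lambda-g_0}}.$$

But $\Delta(w_+)=(1-w_-)\prod_j|1-w_j|$. If $p>4$, Eq. (15) therefore gives a strictly larger value for the same quantity. Hence $p=4$.

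By (P3), the five steps cover all cases. ∎

### 3.2. Solitary waves and kinks

Let $w$ be a localized wave of closed form, so that $F$ is not quadratic. By uniqueness and analyticity, $w$ is even about any critical point at which the equation is nonsingular. Two such points would make it periodic. Hence $w$ is monotone near $\pm\infty$ and has limits there. At each limit $\int dw/\sqrt F$ diverges.

If $C_3=0$, a limit is a multiple root of $F$. In Eq. (6) it is then a root of $N\not\equiv0$, which Lemma 1 excludes. Only the cubic remains.

**Case 1.** *When $C_2=C_3=0$ and $\Gamma\neq0$, the wave is*

$$\varphi=e+\frac{3\Gamma\kappa^2}{2C_1}\operatorname{sech}^2\frac{\kappa\xi}2,\qquad V=C_0+2C_1e+\Gamma\kappa^2,\quad e\in\mathbb R.$$

Now let $C_3\ne0$. Suppose first that one limit is $0$, approached through $w>0$. Divergence forces every exponent in $F$ to be at least $2$, so $a_1=a_0=0$ and $p\ge2$.

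For $p=2$ we get $(\log w)''=a_2/2$. For $p>2$, the function $v=w^{1-p/2}$ solves $v''=(p/2-1)^2Av$. It is unbounded and has a positive lower bound, so it is a hyperbolic cosine.

**Case 2.** *When $a_1=a_0=0$, the waves are*

$$w=\operatorname{sech}^{2/(p-2)}\!\Big(\frac{p-2}2\sqrt A\,\xi\Big)\quad(p>2,\ A>0),\qquad w=e^{a_2\xi^2/4}\quad(p=2,\ a_2<0).$$

The first is the lefton profile [2].

If both limits are nonzero, scale so that $w(+\infty)=1$. Then $F(1)=F'(1)=0$, so $N(1)=0$ and $N\not\equiv0$. By Lemma 1, $F$ has the form (7), (9).

If $w$ has no zero, it is a regular pulse. Indeed $g'\neq0$ on $w>0$, so $1$ is the only positive multiple root, and the extreme value $w_0\ne1$ gives $g_0\neq g_1$.

If $w$ has a zero of order $j$, then $p>0$ and $n$ divides $j$. For $E\ne0$ we have $j=1$. For $E=0$ we have $B=(p-2)h\neq0$, and comparing orders gives $2j-2=j\min(1,p)$. This forces $p>1$ and $j=2$. So a zero requires either an integer $p\ge3$, or $n=2$ and $E=0$.

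*Regular pulses.* The residues of $\omega$ over $s=1$ are $\pm1/\kappa$, so $\omega=c\,df/f$ with $c$ real. If $p<2$, then $A=-hg_0\neq0$, and the residues $\pm n/\sqrt A$ over $s=\infty$ must be real. Thus $A>0$, and the Proposition applies.

For its four exponents below $2$,

$$F=As^{2n-4}(s-1)^2(s-s_0)(s-s_1),\qquad 0<s_0<1.$$

The monomial missing from $F$ determines $s_1$:

$$s_1=0\ \ (p=-1),\qquad s_1=-\frac{s_0}{1+2s_0}\ \ (p=-2,\tfrac32),\qquad s_1=-2-s_0\ \ (p=\tfrac12).$$

Put

$$\psi^2=\frac{s-s_0}{s-s_1},\qquad \beta=\sqrt{\frac{1-s_0}{1-s_1}},\qquad \delta=\sqrt{(1-s_0)(1-s_1)}.$$

Then $\kappa=\delta\sqrt A/n$ and

$$\kappa\,\omega=d\log\frac{\beta+\psi}{\beta-\psi}-\delta\,d\log\frac{1+\psi}{1-\psi}.$$

The residues of $c\,df/f$ are commensurable, so $\delta$ must be rational. Conversely, if $\delta$ is rational, then $w$ is algebraic in $e^{\kappa\xi}$.

**Case 3.** *When $p\in\{-2,-1,\frac12,\frac32\}$, $A>0$ and $\delta\in\mathbb Q$, the wave is*

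$$w=\Big(\frac{s_0-s_1\psi^2}{1-\psi^2}\Big)^n,\qquad e^{\kappa\xi}=\frac{\beta+\psi}{\beta-\psi}\Big(\frac{1-\psi}{1+\psi}\Big)^\delta,\qquad|\psi|<\beta. \tag{17}$$

For $p=-1,-2$, Eq. (17) is the known parametric form of the CH and DP solitons [3]. For $p=\frac12$ and $s_0=\sqrt3-1$ we get $\delta=1$, $A=4\kappa^2$ and

$$w=\big(1-H+\sqrt{H^2-1}\big)^2,\qquad H=\tfrac12(1+3\cosh\kappa\xi).$$

*Integers $p\ge3$.* As in Lemma 3, the only possible multiple root besides $1$ is $-1$, which occurs when $p$ is even and $g_0=p/2$. Leave that case aside for the moment.

If $\kappa>0$, then $w$ is a regular pulse, so $p\le4$. If $\kappa=0$, then $\omega$ has a single pole, of order two. By (A), $\omega=df$ with $f$ of degree one, so $X$ has genus zero. Since $g-g_1$ has $p-2$ simple roots, again $p\le4$.

The function $u=1/(w-1)$ satisfies $u'^2=\kappa^2u^2+hu$ for $p=3$, and $u'^2=\kappa^2u^2+4hu+h$ for $p=4$. The solutions bounded away from zero give the next case.

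**Case 4.** *When $p=3$ or $p=4$, the waves are as follows.*

| $p$ | $w$ | $A$ | Range |
|---|---|---|---|
| $3$ | $1+\beta\operatorname{sech}^2(\kappa\xi/2)$ | $\kappa^2(1+3/\beta)$ | $\beta\ne0$ |
| $4$ | $1-\dfrac{2(1-\beta^2)}{1+\beta\cosh\kappa\xi}$ | $\dfrac{\kappa^2(2\beta^2+1)}{2(\beta^2-1)}$ | $\beta<-1$ or $0<\beta\neq1$ |
| $4$ | $\tanh(\kappa\xi/2)$ | $-\kappa^2/2$ | |
| $4$ | $1-\dfrac4{1+\beta^2\xi^2}$ | $3\beta^2/2$ | $\beta>0$, $\kappa=0$ |

Return to even $p$ with $g_0=p/2$. The only real roots of $F$ are the double roots $\pm1$, so $w$ is a kink joining them. Then $v=w^2$ satisfies

$$v'^2=4h\big(v^{p/2+1}-\tfrac p2v^2+(\tfrac p2-1)v\big).$$

It is a closed-form regular pulse with exponent $p/2+1$. By the Proposition, $p=4$ or $p=6$. For $p=6$ we have $F=h(w^2-1)^2(w^2+2)$.

**Case 5.** *When $p=6$ and $A=-\kappa^2/4$, the wave is*

$$w=\frac{\sinh(\kappa\xi/2)}{\sqrt{\sinh^2(\kappa\xi/2)+3/2}}.$$

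*The case $n=2$, $E=0$.* Here $s$ is itself a localized wave of closed form, with $4s'^2=hs^{m-2}+As^2+B$. For $m=3$ the right side is quadratic, which is impossible. For $m\geq5$, the result for odd integer exponents forces $m-2=3$. Then $4s'^2=h(s-1)^2(s+\frac12)$.

**Case 6.** *When $p=\frac52$ and $A=-4\kappa^2$, the wave is*

$$w=\big(1-\tfrac32\operatorname{sech}^2(\kappa\xi/2)\big)^2.$$

Each listed profile is analytic, localized and of closed form, with $\kappa>0$ unless stated otherwise. We have proved the main result.

**Theorem 1.** *For all real parameters, the localized closed-form waves of Eq. (1) are exactly those of Cases 1–6, up to translation and reflection of $\xi$. In Cases 2–6, $\varphi=\Gamma/C_3+\Lambda w$ and $p=-2C_2/C_3$, with $A=C_1/(C_2+C_3)$ for $p\ne2$. The constants $V$ and $\Lambda\neq0$ are subject to one condition, read through Eq. (4): $a_1=0$ in Case 2, and $a_1=2\kappa^2-2a_2$ in Cases 3–6.*

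The last condition is the identity $N'(1)=F''(1)$.

### 3.3. Periodic waves and implicit formulas

Assume $C_1/C_3>0$ and $C_2/C_3>-1$, that is, $A>0$ and $p<2$.

Suppose a periodic wave has closed form. Then $F$ is not quadratic, since $A>0$. If $F$ is transcendental, we may take $w>0$. Rolle's theorem for $w^{-p}F$ gives a root of $N$ between the extreme values of $w$, contradicting Lemma 1.

Otherwise $\omega$ has a simple pole with real residue over $s=\infty$. By Lemma 2, some rational function of $w,w'$ then equals $e^{\xi/c}$ with $c$ real. This contradicts periodicity.

Next suppose a localized wave has an elementary inverse. The reductions in Section 3.2 apply, because Lemma 1 also covers elementary inverses. Since $p<2$, they show that the wave is a regular pulse.

By Lemma 3, the poles of $\omega$ lie over $s=1$ and $s=\infty$, and they are simple with real residues. Lemma 2(ii) and the Proposition give $p\in\{-2,-1,\frac12,\frac32\}$. Conversely, for these exponents Eq. (17) is an elementary inverse for every $\delta$.

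**Theorem 2.** *Let $C_1/C_3>0$ and $C_2/C_3>-1$. The bounded closed-form waves are exactly those of Case 3. A localized wave has an elementary inverse if and only if*

$$C_2/C_3\in\{1,\ \tfrac12,\ -\tfrac14,\ -\tfrac34\}.$$

*In particular, for $C_1,C_2,C_3>0$, a single solitary wave with closed form or with an elementary inverse forces $C_3=2C_2$ or $C_3=C_2$.*

### 3.4. Meromorphic solutions

Now allow complex parameters, and let $w$ be nonconstant and meromorphic on $\mathbb C$, not necessarily bounded on $\mathbb R$. We use standard facts on the Nevanlinna characteristic $T$ [13]. A related equation of Hayman is treated in [14].

In Eq. (6), $h\ne0$ would make $w$ entire, with $T(r,e^{\mu w})=O(T(r,w))$ outside a set of finite measure. This is impossible, since $T(r,w)=o(T(r,e^{\mu w}))$.

If $F$ in Eq. (5) is transcendental, then $w=e^u$ with $u$ entire, and

$$2u''+(2-p)u'^2=a_2+a_1/w+a_0/w^2.$$

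The left side has characteristic $o(T(r,w))$ outside a set of finite measure, so $a_1=a_0=0$. If $p\ne2$, then $u'$ is an entire solution of a Riccati equation with constant coefficients, hence constant. This would make $F$ quadratic, so $p=2$.

In the case (7), $s$ is meromorphic and

$$n^2s'^2=As^2+Bs^{2-n}+Es^{2-2n}+hs^{m+2-2n}.$$

By the Briot–Bouquet theorem, an equation $s'^2=R(s)$ with $R\not\equiv0$ rational has a nonconstant meromorphic solution exactly when $R$ is a polynomial of degree at most four. All its solutions are then meromorphic. So $|m-2n|\le2$, with $E=0$ if $n\ge2$ and also $B=0$ if $n\ge3$.

**Theorem 3.** *The nonconstant meromorphic solutions of Eq. (2) are exactly the following.*

1. *Those with $F$ quadratic.*
2. *All solutions when $C_2=C_3=0$, $p=3$ or $p=4$. These are elliptic functions or their degenerations.*
3. *$w=s^2$ with $4s'^2=As^2+B+hs^{2p-2}$, when $p\in\{\frac32,\frac52\}$ and $E=0$.*
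4. *$w=v^j$ with $j^2v'^2=Av^2+h$, when $p=2-2/j$ for an integer $j\ne0$ and $B=E=0$.*
5. *$w=\exp(a_2\xi^2/4+b_1\xi+b_0)$, when $p=2$ and $a_1=a_0=0$.*

Every solution obtainable from the trial functions of [7] belongs to this list.

## 4. Conclusion

For every real choice of parameters, the analytic closed-form solitary waves and kinks of the gDP equation are those of Cases 1–6. No trial function built from the operations of Section 2.1 can produce another. For positive nonlinear coefficients the classification covers all bounded analytic waves, and it singles out the CH and DP ratios.

Two classes are not classified here: nonanalytic weak waves such as cuspons, and non-meromorphic periodic waves outside the range of Theorem 2.

## References

1. A. Degasperis and M. Procesi, Asymptotic integrability, in *Symmetry and Perturbation Theory*, World Scientific (1999).
2. D. D. Holm and M. F. Staley, *SIAM J. Appl. Dyn. Syst.* **2** (2003) 323.
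3. V. O. Vakhnenko and E. J. Parkes, *Chaos Solitons Fractals* **20** (2004) 1059; E. J. Parkes and V. O. Vakhnenko, *ibid.* **26** (2005) 1309.
4. J. Lenells, *J. Differential Equations* **217** (2005) 393; *J. Math. Anal. Appl.* **306** (2005) 72.
5. J. Noyola Rodriguez and G. Omel'yanov, Solitons and peaked solitons for the general Degasperis–Procesi model, arXiv:1806.01927.
6. L. E. Barnes and A. N. W. Hone, Similarity reductions of peakon equations: the $b$-family, arXiv:2201.00265.
7. B. Yang, W. Wu, H. Yu and P. Guo, New exact solutions of general Degasperis–Procesi equations in plasmas, arXiv preprint (2023).
8. P. Kumbhakar, U. Roy and V. R. Srinivasan, A classification of first order differential equations, arXiv:2302.07083.
9. M. P. Noordman, M. van der Put and J. Top, Autonomous first order differential equations, arXiv:1904.08152.
10. P. Kumbhakar and V. R. Srinivasan, Strongly normal extensions and algebraic differential equations, arXiv:2507.16435.
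11. C. Eagles and L. Jimenez, Internality of autonomous algebraic differential equations, arXiv:2409.01863.
12. M. Rosenlicht, Integration in finite terms, *Amer. Math. Monthly* **79** (1972) 963.
13. I. Laine, *Nevanlinna Theory and Complex Differential Equations*, de Gruyter (1993).
14. Y. M. Chiang and R. G. Halburd, *J. Math. Anal. Appl.* **281** (2003) 663.
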